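# Singlet Splitting Functions to All Loop Orders at Large $n_f$ from the Light Front

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the terms with the highest power of the number of flavours $n_f$ in the four splitting functions $P_{qq}$, $P_{Gq}$, $P_{qG}$ and $P_{GG}$, at every loop order in the $\overline{\rm MS}$ scheme and for every even moment. The full matrix of these terms was known through four loops, and only its eigenvalues were known to all orders. We use the two-component light front vertex and represent the target gluon by a plane wave.

## I. INTRODUCTION

Perturbative QCD does not predict the parton distributions of a hadron, but it does predict how they change with the scale. The change is governed by the four splitting functions of the Altarelli-Parisi equation [1]. Kundu [2] obtained them at lowest order from the wave functions of two-component light front QCD [3]. Light front perturbation theory has since reached two loops [4]. Covariant methods have given three loops [5] and, very recently, four [6].

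Beyond four loops only parts are known, such as low non-singlet moments [7], endpoint logarithms and some large-$n_f$ terms. At $L\ge2$ loops the highest power of $n_f$ is $n_f^{L-1}$. Its non-singlet coefficient is known for all $L$ [8]. In the singlet sector the critical point method gives the two eigenvalues [9,10]. These fix the $C_A$ part of $P_{GG}$ and two combinations of $P_{qq}$, $P_{Gq}$ and $P_{GG}$. The corrections to $P_{qG}$ drop out of them altogether. The separate entries were found at four loops in Ref. [11] and, to our knowledge, have not been found beyond.

Here we determine all four entries for every $L$. The results are Eqs. (3.6), (3.8), (3.18) and (3.27). The last of these, for $P_{qG}$, is the main one. It rests on the observation that $P_{qG}$ obeys a first-order differential equation in the coupling, whose source is the residue of an integral with pure power propagators. On the light front this residue reduces to Beta functions.

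We borrow bubble summation from Refs. [12,13], light-ray operators in a background field from Ref. [14], and plane-wave methods from strong-field QED [15,16]. Section II collects these tools and Section III contains the calculation.

## II. A BRIEF REVIEW

### A. The large-$n_f$ limit

We work in $d=4-2\epsilon$ dimensions and put
$$m=1-\epsilon,\qquad a=\frac{\alpha_s}{4\pi},\qquad b=\tfrac43T_Fn_fa,\qquad \nu=\frac ab .$$
The moment $N\ge2$ is even, $J=N(N+1)$, $(x)_k=\Gamma(x+k)/\Gamma(x)$ and $\bar u=1-u$. The $N$th moments of the singlet quark and gluon distributions obey $d(q,G)^T/d\ln\mu^2=P\,(q,G)^T$. At fixed $b$, up to $O(a^2)$,
$$P=b\begin{pmatrix}0&r\\0&-1\end{pmatrix}+a\,\mathcal P(b),\qquad r=\frac{3(J+2)}{J(N+2)},\qquad \frac{d\ln b}{d\ln\mu^2}=b-\epsilon+a\beta(b).\tag{2.1}$$
We want $\mathcal P$, whose $b^{L-1}$ term is the $n_f^{L-1}$ part of the $L$-loop kernel. Note that $\mathcal P_{qG}(0)=0$.

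Quark bubbles divide the propagator of a gluon of virtuality $s$ by $1+\Pi(s)$, where
$$\Pi(s)=\bar\Pi s^{-\epsilon},\qquad \bar\Pi=\frac{b_0}{\epsilon\,\omega\,\Gamma(m)},\qquad \omega(\epsilon)=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}.\tag{2.2}$$
Here $\nu b_0=g_0^2(4\pi)^{-d/2}$. We absorb the $\overline{\rm MS}$ factor in $\mu$ and set $\mu=1$.

We quote two results. The first is [13]
$$\beta(b)=-\frac{11}3C_A+\int_0^b d\epsilon\,\omega\left[\frac{2C_F(4m^2-1)(2-m)}{m(m+1)}+\frac{C_A(4m^4-2m^3+14m^2+5m-1)}{2m^2(m+1)}\right].\tag{2.3}$$
The second is the non-singlet kernel [8], which equals $a\omega H_{ns}$ at $\epsilon=b$, with
$$H_{ns}=2C_F\int_0^1dx\,(x^{N-1}-1)\,x^{-\epsilon}\left[\frac{2x}{1-x}+m^2(1-x)\right].\tag{2.4}$$

### B. Propagators in a plane wave

We use a Euclidean metric, complex null vectors $n,p$ with $n\cdot p=1$, and a unit vector $e$ in the $2m$ transverse dimensions. The light front time is $\tau=p\cdot x$. In a wave along a Cartan generator, a field of charge $q$ has $D_\mu=\partial_\mu-qe_\mu f(\tau)$. A factor $i$ has been absorbed in $f$.

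For a line from $y$ to $x$ let $z=x-y$ and $\theta=p\cdot z$, and let $\langle f\rangle$ be the mean of $f$ along it. Put
$$\delta_{x}=f_{x}-\langle f\rangle,\qquad \delta_y=f_y-\langle f\rangle,\qquad M^2=\langle f^2\rangle-\langle f\rangle^2,\qquad G_t=(4\pi t)^{-d/2}e^{-z^2/4t}.$$
The kernel of $e^{tD^2}$ is $G_t\exp(q\langle f\rangle e\cdot z+tq^2M^2)$ [15]. The first term of the exponent is the straight Wilson line, which we omit unless lines enclose a triangle. To second order in $f$ the quark propagator is $S=\int_0^\infty dt\,G_t\hat S/2t$, with
$$\hat S=(1+tq^2M^2)\not z+\tfrac12\lambda_x\Omega_+-\tfrac12\lambda_y\Omega_-+\ell\not p,\tag{2.5}$$
$$\Omega_+=\not e\not p\not z,\qquad \Omega_-=\not z\not e\not p,\qquad \lambda_{x,y}=\frac{2tq\,\delta_{x,y}}{\theta},\qquad \ell=\frac{2t^2q^2}{\theta}(M^2-\delta_x\delta_y).$$

The Volkov solutions define a similarity transformation [15] from the free Dirac and Yang-Mills operators to those in the wave. It commutes with functions of $\tau$. On a kernel $\int dt\,G_t\,w(t,\tau_x,\tau_y)$ it acts by
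$$w\to e^{tq^2M^2}\Lambda(\lambda_x)\,w\,\Lambda(-\lambda_y).\tag{2.6}$$
Here $\Lambda=1+\frac\lambda2\not e\not p$ on spinors and $\Lambda=1+\lambda(ep-pe)-\frac{\lambda^2}2pp$ on vectors. The rule also holds if $w$ contains $\hat e=e-p\,(e\cdot z)/\theta$, while $\not z$ is mapped to $\hat S$. Products and inverses can therefore be taken among free kernels.

With $s=-\partial^2$ and $\varkappa=-p\cdot\partial$, the free kernels satisfy
$$w=t^{k-1}\theta^l\quad\longleftrightarrow\quad\Gamma(k+l)\,(2\varkappa)^l s^{-k-l}.\tag{2.7}$$

We place the light-ray operators between $0$ and $n$. For $f=e^{\xi\tau}+e^{-\xi\tau}$ the forward part of $f(\tau_1)f(\tau_2)$ is $2\cosh\xi(\tau_1-\tau_2)$, and its $\xi^N$ term selects spin $N$. Thus **every bilinear in $f$ below is evaluated by the rule**
$$f(\tau_1)f(\tau_2)\to(\tau_1-\tau_2)^N.\tag{2.8}$$
For example,
$$M^2\to\frac{-2\theta^N}{(N+1)(N+2)},\qquad \delta_x\delta_y\to\frac{N\theta^N}{N+2},\qquad \delta_x\delta_y-M^2\to\frac{Nr}3\theta^N .$$
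When a gluon of charge $E=q_1-q_2$ couples to quarks of charges $q_1,q_2$, the colour sum gives
$$q_1^2,\ q_2^2\to C_F,\qquad E^2\to C_A,\qquad q_1E,\ -q_2E\to C_A/2.\tag{2.9}$$

### C. The two-component vertex

In the gauge $p\cdot\mathcal A=0$ we write the quantum gluon field of momentum $k$ as $\mathcal A=\mathcal A_i\hat e_i+\mathcal A_0\,p/\varkappa$, where $\hat e_i=e_i-p\,k_i/(p\cdot k)$. We use this basis at both ends of a propagator. The Yang-Mills kernel is then ${\rm diag}(s\delta_{ij},1)$.

After the constrained quark components are eliminated [3], the gluon creates or absorbs a pair with fraction $u$ and relative transverse momentum $l$ through
$$\mathcal A_0-\frac{i\mathcal A_i}{2u\bar u}\left[(\bar u-u)l_i\pm i\sigma_{ij}l_j\right],\qquad \sigma_i\sigma_j=\delta_{ij}+i\sigma_{ij}.\tag{2.10}$$
The energy denominator is $s+l^2/u\bar u$. The instantaneous quark term gives a scaleless loop. In the wave $l$ becomes $l+icef(\tau)$, with $c=\bar uq_1+uq_2$ and $c^2\to C_F-u\bar uC_A$.

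## III. SPLITTING FUNCTIONS

### A. Reduction to three residues

Consider the bare twist-two operators $O^0_q,O^0_G$ in an off-shell background, in the background-field Landau gauge [17]. We normalize the tree value of $O_G^0$ to $1/b_0$. At order $\nu$ each graph has one loop containing dressed gluons, with momentum $k$.

For $k^2$ below a fixed $s_0$, all divergences sit in quark loops and are removed by leading-order counterterms. For $k^2>s_0$ we use the large-momentum expansion [18]. Once the bubbles are renormalized, its convergent part has poles in $\epsilon$ of bounded order. The remaining terms are local operators with coefficients
$$\nu\int_{s_0}^\infty\frac{ds}s\,\mathcal F(\Pi(s))=\frac\nu\epsilon\int_0^{\Pi(s_0)}\frac{d\Pi}\Pi\,\mathcal F(\Pi).\tag{3.1}$$
The function $\mathcal F$ is rational, vanishes at $0$, and has no finite pole except $\Pi=-1$. Taylor expansion in the external momenta preserves this form, since $s\partial_s=-\epsilon\Pi\partial_\Pi$.

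Let $\mathbb F$ be the field of quotients of formal power series in $b$ and $\epsilon$, and let $\mathcal L=\ln(1-b/\epsilon)$. Then $\mathcal L\notin\mathbb F$. Indeed, if $u\mathcal L=v$ for power series $u\ne0$ and $v$, their lowest homogeneous parts would make $\mathcal L$ rational. The coefficient of $\mathcal L$ in an element of $\mathbb F+\mathbb F\mathcal L$ is therefore unique.

At leading order $1/b_0=1/b-1/\epsilon$. Hence $(1-b/\epsilon)(1+\Pi(s_0))$ is a power series with constant term $1$. The coefficient of $\mathcal L$ in (3.1) is then $-\nu\mathcal F_\infty/\epsilon$, where $\mathcal F_\infty$ is the $\Pi^0$ term of $\mathcal F$ at large $\Pi$. All other contributions of these graphs lie in $\mathbb F$.

Now $\mathcal F_\infty$ is the coefficient of $ds/s$ in an integral with pure power propagators. It does not depend on the cutoff or the momentum routing, so it respects background gauge invariance. It also equals the coefficient of $dT/T$, for any overall scale $T$ of the proper times. The $\mathcal L$ terms of the graphs thus have the form
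$$-\nu\,\omega\,\mathcal L\begin{pmatrix}H_q&R\\0&H_G\end{pmatrix}\begin{pmatrix}O_q^0\\O_G^0\end{pmatrix},\tag{3.2}$$
where each entry is the corresponding $\mathcal F_\infty/\epsilon\omega$. The entries can be measured with on-shell partons, for which the soft loops are scaleless. The zero is verified in Section III B.

The renormalization group gives the same terms in another way. In the basis $(q+rG,G)$ the leading kernel is diagonal, and $\mathcal P$ has the entries
$$\mathcal P_{11}=\mathcal P_{qq}+r\mathcal P_{Gq},\quad \mathcal P_{12}=\mathcal P_{qG}+r(\mathcal P_{GG}-\mathcal P_{11}),\quad \mathcal P_{21}=\mathcal P_{Gq},\quad \mathcal P_{22}=\mathcal P_{GG}-r\mathcal P_{Gq}.$$
Write $O^0=(1+\nu Z)\,{\rm diag}(1,1-b/\epsilon)\,O$, with $O$ renormalized. The $\mu$-independence of $O^0$ and $b_0$, together with (2.1), gives
$$Z_{11}=-\int_0^b\frac{\mathcal P_{11}\,db'}{b'-\epsilon},\qquad Z_{12}=\epsilon\int_0^b\frac{\mathcal P_{12}\,db'}{(b'-\epsilon)^2},\qquad Z_{21}=\frac1\epsilon\int_0^b\mathcal P_{21}\,db',$$
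$$Z_{22}=-\int_0^b\left[\frac{\mathcal P_{22}}{b'-\epsilon}+\frac{b'\beta}{(b'-\epsilon)^2}\right]db',\qquad \frac1{b_0}=\left(\frac1b-\frac1\epsilon\right)\left[1-\nu\epsilon\int_0^b\frac{\beta\,db'}{(b'-\epsilon)^2}\right].\tag{3.3}$$
The coefficient of $\mathcal L$ is $g(\epsilon)$ in $\int g\,db'/(b'-\epsilon)$ and $g'(\epsilon)$ in $\int g\,db'/(b'-\epsilon)^2$. Matrix elements of $O$ are power series and contain no $\mathcal L$. We compare with (3.2), adding the $\mathcal L$ term of the tree value $1/b_0$, and find at argument $\epsilon$
$$\mathcal P_{11}=\omega H_q,\qquad \mathcal P_{22}+\beta=\omega H_G,\qquad \epsilon\frac{d}{d\epsilon}(\mathcal P_{12}+r\beta)=-\omega\left[R+r(H_G-H_q)\right].\tag{3.4}$$
The first two relations carry the eigenvalue information of Refs. [9,10]. The third will give $P_{qG}$.

### B. Calculation of $P_{qq}$ and $P_{Gq}$

For a quark target we use the gauge $n\cdot A=0$, in which the operators count partons. Take the two-body wave function of Ref. [2] in $2m$ transverse dimensions. It gives a transverse gluon of fraction $x$ and virtuality $s=k_\perp^2/\bar x$ with weight
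$$\nu\epsilon\omega\,\Pi\,\frac{ds}{s}\;2C_F\,\bar x^{-\epsilon}\left(\frac{2\bar x}x+mx\right).$$
Instantaneous exchange supplies a longitudinal gluon, with the same weight without the term $mx$. The moments of the two $x$-dependent factors are
$$K=2C_F\frac{(N-2)!\,(J+2m)}{(m+1)_N},\qquad K_L=4C_F\frac{(N-2)!\,(N+m)}{(m+1)_N}.\tag{3.5}$$

The operator $O_G^0$ counts transverse gluons. With bubbles in the amplitude and its conjugate, $\mathcal F=\epsilon\omega K\Pi/(1+\Pi)^2$, so $\mathcal F_\infty=0$. By (3.1) the matrix element is $\nu\omega K$, plus $(1-b/\epsilon)$ times a power series. By (3.3) it is $\nu Z_{21}$, plus a term of the same kind. Multiplying by $\epsilon$ and setting $b=\epsilon$ gives $\int_0^\epsilon\mathcal P_{Gq}\,db=\epsilon\omega K$. Hence
$$\boxed{\mathcal P_{Gq}(b)=\frac d{db}\left[b\,\omega K\right].}\tag{3.6}$$
In such results, functions of $\epsilon$ are taken at $\epsilon=b$. In $x$ space,
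$$P_{Gq}(x)=2aC_F\frac d{db}\left[b\,\omega(b)\,(1-x)^{-b}\left(\frac{1+(1-x)^2}x-bx\right)\right].$$

The pure singlet part of $O_q^0$ counts the pair into which the virtual gluon splits. We square (2.10) over its energy denominator and integrate over $l$, which removes the interference of the two polarizations. The moments are $\Pi\rho_T$ and $\Pi\rho_L$, where
$$\rho_T=\int_0^1du\,\frac{u^{N-1}(u\bar u)^{-\epsilon}(m-2u\bar u)}{2B(m+1,m+1)},\qquad \rho_L=2\epsilon\,\frac{(m+1)_{N-1}}{(2m+2)_{N-1}},\tag{3.7}$$
and $B$ is Euler's Beta function. This part therefore has $\mathcal F=\epsilon\omega(K\rho_T+K_L\rho_L)\Pi^2/(1+\Pi)^2$. Adding the non-singlet part,
$$\boxed{\mathcal P_{qq}=\omega H_q-r\mathcal P_{Gq},\qquad H_q=H_{ns}+K\rho_T+K_L\rho_L.}\tag{3.8}$$

### C. The dressed gluon in the wave

For a gluon target we need the polarization operator in the wave; its QED analogue is in Ref. [16]. We exponentiate the energy denominator and do the Gaussian integral over $l$. This leaves the weight $(u\bar u)^m\exp(tc^2M^2/u\bar u)$. The two vertices contain $l+ice\delta_{x}$ and $l+ice\delta_y$, with $\langle l_il_j\rangle=\delta_{ij}u\bar u/2t$.

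Let $\mathcal T[w]$ be the free kernel $\int dt\,G_t\,t^{\epsilon-1}w/\Gamma(\epsilon)$. The $u$ integrals give, in units of $\bar\Pi$,
$$\Pi_{ij}=\delta_{ij}\left(s^m+c_T\mathcal T[mM^2-\delta_x\delta_y]\right),\qquad \Pi_{00}=s^{-\epsilon}+c_L\mathcal T[tM^2],$$
$$\Pi_{i0}=\frac{Ee_i}{2m}\mathcal T[\delta_x],\qquad \Pi_{0i}=\frac{Ee_i}{2m}\mathcal T[\delta_y],\tag{3.9}$$
$$c_T=\frac{(2m+1)(1-2m\epsilon)}{m^2\epsilon}C_F+C_A,\qquad c_L=\frac{2(2m+1)}mC_F-C_A.$$
Second-order terms have been averaged over the direction of $e$. This is allowed because they will only multiply quantities invariant under transverse rotations.

Between virtualities $s'$ on the left and $s$ on the right, $\Pi_{i0}=e_iI(s',s)f$, with
$$I(s',s)=\frac E{2m}\left[s^{-\epsilon}-\frac{s'^m-s^m}{m(s'-s)}\right].$$
We add the Yang-Mills kernel and invert. With $\mathcal D=1/(1+\Pi)$ and intermediate virtuality $\sigma$, the corrections to the propagator $X$ are
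$$X_{i0}=-e_i\bar\Pi\,\mathcal D(s')\mathcal D(s)I(s',s)/s',$$
$$\Delta X_{ij}=\delta_{ij}\frac{\mathcal D^2}{s^2}\left[-\bar\Pi c_T\mathcal T[mM^2-\delta_x\delta_y]+\frac{\bar\Pi^2}{2m}I(s,\sigma)^2\mathcal D(\sigma)\right],\tag{3.10}$$
$$\Delta X_{00}=\mathcal D^2\left[-\bar\Pi c_L\mathcal T[tM^2]+\bar\Pi^2I(\sigma,s)^2\mathcal D(\sigma)/\sigma\right].$$
Since $\sigma=s\pm2\varkappa\xi$, rule (2.8) acts on functions of $\sigma$ as $(2\varkappa)^N\partial_\sigma^N$ at $\sigma=s$.

The residue $H_G$ comes from the term of order $\bar\Pi^{-1}$ in $X$, and $R$ from that of order $\bar\Pi^{-2}$. We label them $j=1,2$, put $h=1-j\epsilon$ and $\eta=\epsilon/m^2$, and write them as
$$(-1)^{j-1}\,\bar\Pi^{-j}\int dt\,G_t\,\frac{t^{h-1}}{\Gamma(h)}\,\hat X^{\mu\nu}.\tag{3.11}$$
Apart from the factor $(-1)^{j-1}\bar\Pi^{-j}e_iE\eta/2$, the element $X_{i0}$ simplifies to
$$s'^{-h}+(j-1)\,s'^{-m}s^{\epsilon}-\frac{s'^{j\epsilon}-s^{j\epsilon}}{\epsilon(s'-s)}.$$
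In proper time this is $t^{h-1}\chi_y/\Gamma(h)$, where
$$\chi_y=\delta_y+(j-1)\left[\int_0^1dv\,\frac{v^{m-2}\bar v^{m-1}}{B(m-1,m)}f(\tau_y+v\theta)-\langle f\rangle\right].\tag{3.12}$$
Beta integrals are defined by continuation in $m$. The element $X_{0i}$ gives the mirror image $\chi_x$, in which $x$ and $y$ are exchanged.

Up to gauge terms, $\sum_i\hat e_i\hat e_i=\delta-s\,pp/\varkappa^2$. Using (2.7) and then (2.6), we obtain
$$\hat X^{\mu\nu}=(1+tU)\,\delta^{\mu\nu}+t\left(V\hat e^\mu p^\nu+\tilde Vp^\mu\hat e^\nu\right)+t^2Wp^\mu p^\nu,\tag{3.13}$$
$$V=\frac E\theta\left[2(f_x-f_y)+\eta\chi_y\right],\qquad \tilde V=\frac E\theta\left[2(f_y-f_x)+\eta\chi_x\right].$$
We also put $Y=(V+\tilde V)/\theta$. The second-order terms are $U=U_N\theta^N$ and $W=W_N\theta^{N-2}$, with
$$U_N=\frac{X_T}{(h)_{N+1}}-\frac{2C_A}{(N+1)(N+2)},$$
$$W_N=\frac{4(X_L-X_T)}{(h)_N}+4C_A-4\eta C_A\left[\frac N{N+2}+\frac{(j-1)N}{N+1}\left(\frac{(m)_N}{(2m-1)_N}-\frac1{N+2}\right)\right].\tag{3.14}$$
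The last bracket is $\chi_y\delta_x$ at $\theta=1$. The numbers $X_T,X_L$ come from (3.10):
$$X_T=\frac{j\,c_T(\epsilon)_N(J+2m)}{(N+1)(N+2)}+\frac{C_A}{8m^5}\left[j\Psi(\epsilon,\epsilon)+(j-1)\Psi(\epsilon,0)\right],$$
$$X_L=\frac{2j\,c_L(\epsilon)_{N+1}}{(N+1)(N+2)}+\frac{C_A}{4m^4}\left[j\Psi(m,m)+(j-1)\Psi(m,2m-1)\right],\tag{3.15}$$
$$\Psi(\gamma,\alpha)=\partial_\sigma^N\left\{\sigma^{-\alpha}\left[\gamma-\frac{\sigma^\gamma-1}{\sigma-1}\right]^2\right\}_{\sigma=1}.$$

It remains to justify dropping the gauge terms. The form (3.13) is regular at $\theta=0$ and inverts the same transverse kernel as the Landau-gauge propagator. The two therefore differ by regular terms with a covariant derivative at one end. In a gauge-invariant operator such terms only shift the background by a local covariant vector, which is needed at first order in $f$. Any such vector is built from $D_\mu F^{\mu\nu}$, which vanishes for the wave.

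### D. Calculation of $P_{GG}$

The operator is $F_{ni}(n)[n,0]F_{ni}(0)$, where $[n,0]$ is the Wilson line. Its tree value is $f'(1)f'(0)\to-N(N-1)$. We take $\mathcal A$ anti-Hermitian, so that $\langle\mathcal{AA}\rangle=-g_0^2X$, and expand
$$F_{ni}=f'e_i+(\partial_n\mathcal A_i-D_i\mathcal A_n)-[\mathcal A_n,\mathcal A_i].$$
On (3.13), $D_i$ acts as $-z_i/2t-E\delta_xe_i+\partial/\partial z_i$ at $x$, and as $z_i/2t+E\delta_ye_i-\partial/\partial z_i$ at $y$. For $j=1$ the coefficient of $\nu\epsilon\omega\,dt/t$ is
$$-\left[2m\,\partial_x\partial_yU+mW-2E\,\partial_x(\delta_yV)-2EY\delta_y\right]_{(1,0)}-2Ef'(1)\left\{\int_0^1dw\,\big[\partial_y\tilde V-Y\big]_{(w,0)}-\tilde V_{(0,0)}\right\}.\tag{3.16}$$
The subscripts give $(\tau_x,\tau_y)$, and the derivatives are with respect to these times. The first bracket joins the two linear terms. The integral joins a linear term to the Wilson line, and the last term is the commutator. A gluon with both ends on the Wilson line does not contribute, because $n^2=0$.

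From (3.13) and (2.8),
$$\delta_yV\to2E\theta^{N-1}\Big(1-\frac\eta{N+2}\Big),\qquad Y\delta_y\to\eta E\theta^{N-2}\frac{N-2}{N+2},$$
$$\big[\partial_y\tilde V-Y\big]_{(w,0)}=-2E\int_0^1dv\,\bar vf''(vw),\qquad \tilde V_{(0,0)}=\Big(\frac\eta2-2\Big)Ef'(0).$$
Dividing (3.16) by the tree value gives, with $j=1$,
$$H_G=-2mU_N+\frac{mW_N}{N(N-1)}+C_A\left[\frac{\eta J}{J-2}-4\sum_{k=1}^N\frac1k\right].\tag{3.17}$$
By (3.4),
$$\boxed{\mathcal P_{GG}=\omega H_G-\beta+r\mathcal P_{Gq}.}\tag{3.18}$$

### E. Calculation of $P_{qG}$

Now $j=2$. The operator is $\frac14{\rm tr}\not n$ times the full quark propagator from $0$ to $n$, closed by the Wilson line. If both ends of the gluon lie on that line, the quark loop is scaleless. A self-energy graph and a vertex graph remain. We write their sum, without the factor $-g_0^2\bar\Pi^{-2}/\Gamma(h)$, as
$$\frac{\Gamma(m+1)\Gamma(2-m)}{4(4\pi)^d}\,(\mathcal V-\mathcal S)\int\frac{dT}T.\tag{3.19}$$

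*The self-energy graph.* Give the inner quark the proper time $t_2=t/u$ and the gluon $t_3=t/\bar u$. The Gaussians combine to $G_t$, with weight $\frac12(4\pi)^{-d/2}t^{m-3}u^m\bar u^{1-m}$. The numerator is
$$\begin{aligned}\gamma_\mu\hat S\gamma_\nu\hat X^{\mu\nu}={}&-2m(1+t_2q_2^2M^2+t_3U)\not z+(\epsilon\lambda_x-\lambda_y+t_3\tilde V)\Omega_++(\lambda_x-\epsilon\lambda_y-t_3V)\Omega_-\\&+\left[-2m\ell+t_3\theta(V\lambda_x+\tilde V\lambda_y)+2t_3^2\theta W\right]\not p,\end{aligned}$$
where $\lambda$ and $\ell$ refer to the inner quark. We undo (2.6) for the outer charge $q_1$ and average over $u$, using
$$\langle u^{-1}\rangle=\frac2m,\qquad\langle\bar u^{-1}\rangle=\frac2\epsilon,\qquad\langle(u\bar u)^{-1}\rangle=-\langle u^{-2}\rangle=-\langle\bar u^{-2}\rangle=\frac2{m\epsilon}.$$
The result is the free kernel $t^{m-3}[-2m\not z+t\Sigma_0\not z+t(\Sigma_+\Omega_++{\rm mirror})+t^2\Sigma_p\not p]$, where
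$$\Sigma_+=\frac1\theta\left[\frac{4q_2}m(\epsilon\delta_x-\delta_y)+2mq_1\delta_x\right]+\frac{2\tilde V}\epsilon,\qquad \Sigma_0=-2(2-m)C_FM^2-\frac{4mU}\epsilon,$$
$$\Sigma_p=-\frac{4Nr}3C_F\Big(\frac2\epsilon+m\Big)\theta^{N-1}+\frac{4(2q_2\tilde V\delta_y-\theta W)}{m\epsilon}+4q_1\Sigma_+\delta_y.\tag{3.20}$$

We next multiply by $\not\partial^{-1}$ on both sides, restore the wave with (2.6), and take the trace at $z=n$. For the $\not z$ and $\not p$ terms, (2.7) shows that $s^{-1}$ maps $t^{k-1}\theta^l$ to $t^k\theta^l/(k+l)$. The term $t^{m-2}\Sigma_+\Omega_+$ is $-2t^{m-1}\Sigma_+\not e\not p$ followed by $\not\partial$. It cancels one propagator and leaves one intermediate time $\tau$. With $\delta_1=f(1)-\int_0^1f$, the sum is
$$\mathcal S=\frac{4mNr}{3\epsilon}C_F+\left.\frac{2N(N+2m-1)\Sigma_0+m\Sigma_p}{(N+m-1)(N+m)}\right|_{\theta=1}-4q_1\int_0^1d\tau\,\tau^{m-1}\,\delta_1\,\Sigma_+(\tau,0).\tag{3.21}$$

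*The vertex graph.* Three lines meet at a point $y$. Quark 1 runs from $y$ to $n$, quark 2 from $0$ to $y$, and the gluon (line 3) from $wn$ to $y$, with $0\le w\le1$. For $\tau=p\cdot y$ we have $\theta_1=1-\tau$, $\theta_2=\tau$ and $\theta_3=\tau-w$. Let $\lambda_i$ refer to the operator end of quark $i$, and $\lambda_i'$ to the end at $y$. The Wilson phases combine to $e^{\Phi\,e\cdot y}$, and we put
$$\Phi=q_2\langle f\rangle_2+E\langle f\rangle_3-q_1\langle f\rangle_1,\qquad \Theta=\theta_1\lambda_1-\theta_2\lambda_2.$$
The gluon enters through
$$v=\hat Xn=(1+t_3U)\,n+t_3Ve+(t_3^2W-t_3Y\,e\cdot y)\,p.$$

Split the spinors into their two light front components. Apart from the factors $1+t_iq_i^2M_i^2$,
$$\tfrac14{\rm tr}[\not n\hat S_1\not v\hat S_2]={\rm tr}_\perp\left[2(p\cdot v)L_1L_2+L_1\not v_\perp Q_2+Q_1\not v_\perp L_2-(n\cdot v)Q_1Q_2\right],\tag{3.22}$$
where ${\rm tr}_\perp1=1$ and
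$$Q_1=-\not y_\perp+\theta_1\lambda_1\not e,\qquad L_1=-n\cdot y+\tfrac12(\lambda_1'\not y_\perp\not e+\lambda_1\not e\not y_\perp)+\ell_1,$$
$$Q_2=\not y_\perp+\theta_2\lambda_2\not e,\qquad L_2=n\cdot y-\tfrac12(\lambda_2\not y_\perp\not e+\lambda_2'\not e\not y_\perp)+\ell_2.$$

Set $t_i=T/\alpha_i$ with $\sum\alpha_i=1$, and scale out $T$. The $y$ integral is a Gaussian of variance $2$, centred on the light ray at $\tau=\alpha_1+\alpha_3w$. It replaces $n\cdot y$ by $2\partial$, where $\partial=\partial/\partial\tau$ at fixed $t_i$ and $w$. The transverse averages are
$$(e\cdot y)^2\to2,\qquad y_\perp^2\to4m,\qquad (e\cdot y)^2y_\perp^2\to8(m+1).$$
The second-order part of (3.22), with its prefactors, then gives
$$\begin{aligned}\mathcal V=\int d\mu\,\Big\{&-8\,\partial^2\left[C_F(t_1M_1^2+t_2M_2^2)+t_3U+\Phi^2\right]\\&+\partial\left[4\Phi(\lambda_1+\lambda_1'+\lambda_2+\lambda_2')+4\ell_1-4\ell_2+2t_3V(\Theta-4\Phi)\right]\\&-2\epsilon(\lambda_1'\lambda_2+\lambda_1\lambda_2')-2m(\lambda_1\lambda_2+\lambda_1'\lambda_2')\\&+2t_3V\left[m(\lambda_1'+\lambda_2')+\epsilon(\lambda_1+\lambda_2)\right]\\&+2t_3Y\left[\Theta-4(m+1)\Phi\right]+4mt_3^2W\Big\}.\end{aligned}\tag{3.23}$$
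Here $t_i=1/\alpha_i$, we set $\tau=\alpha_1+\alpha_3w$ after differentiating, and
$$d\mu=dw\,d\alpha_1d\alpha_2\,\frac{(\alpha_1\alpha_2)^m\alpha_3^{1-m}}{\Gamma(m+1)\Gamma(2-m)}.$$
By (2.8) the integrand is a polynomial in $\tau$, $w$ and the $t_i$. Thus $\mathcal V$ is a finite sum of the terms
$$\int d\mu\;\alpha_1^{k_1}\alpha_2^{k_2}\alpha_3^{k_3}w^l=\frac{(m+1)_{k_1}(m+1)_{k_2}(2-m)_{k_3}}{(l+1)\,(m+1)_{k_1+k_2+k_3+3}}.\tag{3.24}$$

*Normalization.* At lowest order (2.5) gives $\frac14{\rm tr}[\not nS]=-\frac{Nr}3q^2(4\pi)^{-d/2}\int dt\,t^{-m}$. In four dimensions this must correspond to $r\int dt/t$. The trace therefore has to be multiplied by $-3(4\pi)^{d/2}/N$; the canonical normalizations bring no other dependence on $d$. We apply this factor to (3.19), restore $-g_0^2\bar\Pi^{-2}/\Gamma(h)$, and use
$$\frac{\omega\,\Gamma(m)^2\,\Gamma(m+1)\Gamma(2-m)}{\Gamma(2m-1)}=\frac{4m^2-1}3.\tag{3.25}$$
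The coefficient of $dT/T$ becomes $\nu\epsilon\omega R/b_0$, with
$$R=\frac{\epsilon\,(4m^2-1)}{4N}\,(\mathcal V-\mathcal S).\tag{3.26}$$
Finally we integrate the third relation in (3.4), with $\mathcal P_{qG}(0)=0$:
$$\boxed{\mathcal P_{qG}(b)=-r\Big[\omega(H_G-H_q)+r\mathcal P_{Gq}\Big]_0^b-\int_0^b\frac{d\epsilon}\epsilon\,\omega\,\Big[R+r(H_G-H_q)\Big].}\tag{3.27}$$
By (3.4) the integrand is regular at $\epsilon=0$.

### F. Checks and five-loop values

For $N=2$ we have $r=1$, and momentum conservation requires $\mathcal P_{11}=\mathcal P_{12}=0$. Our formulas give $H_q=0$ and
$$R=C_F\frac{(2m+1)(2-m)(12m^3+8m^2-21m+9)}{3m^2(m+2)}+C_A\frac{16m^6-8m^5-8m^4+118m^3-5m^2-28m+3}{8m^3(m+2)}.$$
With (3.17), $R+H_G$ equals $-\epsilon$ times the bracket in (2.3), as (3.4) demands. Both momentum sum rules therefore hold at every loop order. This is an independent test, since $\beta$ was not used in finding $R$ or $H_G$.

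For $N=4$, Eqs. (3.21) and (3.23) give
$$\begin{aligned}\mathcal V-\mathcal S={}&C_F\Big[-\frac{304}{9m^2}-\frac{160}{27m}-\frac{3454}{225\epsilon}-\frac{48}{m+1}+\frac{400}{9(m+2)}-\frac{1466}{27(m+3)}+\frac{5312}{75(m+4)}\Big]\\&+C_A\Big[\frac{152}{9m^2}+\frac{188}{9m}+\frac{5192}{225\epsilon}+\frac{40}{3(m+1)}-\frac{208}{15(m+2)}+\frac{76}{5(m+3)}-\frac{1216}{75(m+4)}\Big]\\&-\frac{C_A}{m^2(4m^2-1)}\Big[\frac{140m}9-30-\frac{83}{27m}-\frac{16}{m+1}-\frac{61}{3(m+2)}+\frac{2240}{27(m+3)}+\frac{136}{m+4}\Big]\\&+\frac4{3\epsilon(4m^2-1)(m+1)_4}\Big[\frac{14m^2+53m+54}{2m+3}X_T-\frac{m^2+4m+6}mX_L\Big],\end{aligned}$$
with $j=2$ in $X_{T,L}$. To expand in $b$ we use
$$\omega=\frac{(1-2\epsilon)(1-2\epsilon/3)}{1-\epsilon}\exp\sum_{k\ge3}\frac{2^k-3-(-1)^k}k\,\zeta_k\,\epsilon^k.\tag{3.28}$$
The coefficients of $b^{L-1}$ at $N=4$ are as follows.

| entry | colour | $L=1$ | $L=2$ | $L=3$ | $L=4$ | $L=5$ |
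|---|---|---|---|---|---|---|
| $\mathcal P_{qq}$ | $C_F$ | −5.233333 | 7.492056 | 4.703811 | −10.607259 | 2.584304 |
| $\mathcal P_{Gq}$ | $C_F$ | 0.733333 | −0.695556 | −3.040611 | 2.125651 | 1.476120 |
| $\mathcal P_{qG}$ | $C_F$ | 0 | 4.693083 | −0.890170 | −5.097430 | 4.003076 |
| $\mathcal P_{qG}$ | $C_A$ | 0 | −2.731167 | −4.149573 | 7.791103 | −2.930376 |
| $\mathcal P_{GG}$ | $C_F$ | 0 | −3.491833 | 1.814396 | 2.661658 | −3.881083 |
| $\mathcal P_{GG}$ | $C_A$ | −4.2 | 8.376667 | 7.017231 | −15.757970 | 6.214286 |

For $T_F=\frac12$, multiplying by $-(2n_f/3)^{L-1}$ gives the corresponding terms of the usual anomalous dimensions $\gamma^{(L-1)}$. The four-loop $qq$, $Gq$ and $GG$ entries agree with Eqs. (3.6), (3.10), (3.13) and (3.14) of Ref. [11]. For $SU(3)$ the $qG$ entries give $6.060273\,n_f^2$ at three loops and $-4.911626\,n_f^3$ at four loops, in agreement with Refs. [5] and [19]. At five loops we obtain the new value
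$$\gamma^{(4)}_{qG}(N=4)=0.682211\,n_f^4+O(n_f^3).$$

## IV. CONCLUSION

Equations (3.6), (3.8), (3.18) and (3.27) give the complete singlet evolution matrix through order $1/n_f$ at fixed $b$. Their one-loop terms, with (2.1), are the kernels of Ref. [2] together with the virtual terms left out there. From five loops on they supply what the eigenvalues could not: $P_{qG}$, $P_{Gq}$, the pure singlet part of $P_{qq}$ and the $C_F$ part of $P_{GG}$.

Two general properties follow. For each $N$ the functions $K$, $H_q$, $H_G$ and $R$ are rational, with poles only at $m\le0$, because the prefactor in (3.26) cancels the simple poles at $m=1$ and $m=\frac12$. All four series therefore converge for $|b|<1$. Also, by (3.28), each $L$-loop coefficient is a polynomial in $\zeta_3,\zeta_4,\dots$ with rational coefficients and weight at most $L-1$.

We have not treated lower powers of $n_f$, which are needed for phenomenology. Our $P_{qG}$ is explicit for every even moment, but we have not reduced it to harmonic sums or transformed it to $x$ space.
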